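\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bigthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\kbar{\overline{\kappa}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Sublevel sets of contractible affine surfaces]
{On the embedding in $\C^2$ of sublevel sets of contractible affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\C^N$ be a smooth contractible affine surface other than $\C^2,$ and let $X_R$ be its intersection with a ball that contains all critical points of the norm, so that $X_R$ is diffeomorphic to $X.$ In 1994, M. Zaidenberg asked whether such an $X_R$ is never biholomorphic to a bounded strictly pseudoconvex domain in $\C^2.$ We answer this in the negative. A surface $X$ has an algebraic embedding for which $X_R$ is such a domain if and only if $X$ embeds smoothly in $\R^4,$ and we verify this condition for all $X$ of logarithmic Kodaira dimension one and for a series of surfaces of log general type. The embedding in $\C^N$ depends on $R.$ In contrast, Zaidenberg's statement is true for every $X$ if the domain is required to have rationally convex closure.
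\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth complex affine surface, with a closed algebraic embedding in $\C^N.$ The function $\|x\|^2$ is strictly plurisubharmonic on $X$ and has finitely many critical values. We call a radius $R$ \textit{stable} if $R^2$ is larger than all of them. For a stable radius,
$$X_R:=\{x\in X~:~\|x\|<R\}$$
is a strictly pseudoconvex domain diffeomorphic to $X,$ and its boundary is a plumbed three-manifold, the \textit{link at infinity} of $X.$ If $X$ is contractible, the link at infinity is an integral homology sphere. C. P. Ramanujam \cite{Ra} proved that it is simply connected only for $X\cong\C^2,$ and he found the first contractible surface other than $\C^2.$ Many are now known. All of them have logarithmic Kodaira dimension $\kbar(X)$ equal to $1$ or $2$ (see \cite{Fu} and \cite{Za2}); when $\kbar(X)=2,$ one says that $X$ is \textit{of log general type}.

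It is natural to wonder whether the difference between $X$ and $\C^2$ prevents $X_R$ from being a piece of $\C^2.$ In the Montreal problem list \cite[Zaidenberg, \S1.2]{OP}, M. Zaidenberg takes a contractible surface $X\not\cong\C^2,$ a proper embedding of $X$ in $\C^N,$ and a radius large enough for $X_R$ to be strictly pseudoconvex and diffeomorphic to $X.$ He asks whether it follows that $X_R$ is not biholomorphic to a bounded (strictly) pseudoconvex domain in $\C^2.$ He also asks whether $S^3$ is the only homology sphere that bounds a strictly pseudoconvex domain in $\C^2.$

The second question has a negative answer, by work of R. Gompf \cite[Example 3.2]{Go}. Gompf shows that a smooth orientation-preserving embedding of a contractible Stein domain in $\C^2$ is isotopic to one with Stein image \cite[Corollary 3.1]{Go}. K. Cieliebak and Y. Eliashberg \cite{CE2} determine, in all dimensions, when a Stein domain is deformation equivalent to a strictly pseudoconvex domain in $\C^n.$ These results change the complex structure, so they do not answer the first question, which is about biholomorphisms and about domains cut from an algebraic surface by a ball. There is also evidence in favor of a positive answer. P. Seidel and I. Smith \cite{SS} showed that the powers of Ramanujam's surface are symplectically exotic, and M. McLean \cite{Mc} showed that symplectic topology detects rational curves on affine varieties.

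We fix any smooth volume form on $X.$ The purpose of this paper is to prove the following

\begin{bigthm}
Let $X$ be a smooth contractible affine surface that is not isomorphic to $\C^2.$
\begin{itemize}
\item[(i)] There exist a closed algebraic embedding $X\subset\C^N$ and a stable radius $R$ such that $X_R$ is biholomorphic to a bounded strictly pseudoconvex domain in $\C^2$ if and only if $X$ is diffeomorphic to an open subset of $\R^4.$ In that case, given $R>1,$ a compact set $K\subset X,$ and $\eps>0,$ one can choose the embedding so that all critical points of $\|x\|^2$ lie in $X_1,$ the biholomorphism is the restriction of a linear map $\C^N\rightarrow\C^2,$ and $\vol(K\setminus X_R)<\eps.$
\item[(ii)] The condition in (i) holds whenever $\kbar(X)=1.$ It also holds for the surfaces
$$X(a,b,c,d):=\{x_1x_3+x_2x_4=1,~x_1^ax_2^b+x_3^cx_4^d=1\}\subset\C^4,$$
where $a,b,c,d\geq2$ and $ad-bc=\pm1.$ These are smooth, contractible, and of log general type.
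\item[(iii)] For no embedding and no stable radius $R$ is $X_R$ biholomorphic to a smoothly bounded strictly pseudoconvex domain in $\C^2$ whose closure is rationally convex.
\end{itemize}
\end{bigthm}

Thus the answer to Zaidenberg's first question is negative, for both values of $\kbar.$ Moreover, a single surface $X$ for which the answer is positive in every embedding would disprove the smooth four-dimensional Poincar\'e conjecture (Remark \ref{poincare}). Part (iii) says that the expected rigidity does hold once pseudoconvexity is strengthened to rational convexity. It is deduced from McLean's results. Other contractible Stein domains in $\C^2$ that are not equivalent to rationally convex ones were found earlier by T. Mark and B. Tosun \cite[Proposition 5.7]{MT}.

The order of the quantifiers in (i) matters. The radius may exceed all critical values by as large a factor as we like, but the embedding in $\C^N$ depends on it. In \cite{Za1}, Zaidenberg returns to the subject and phrases his expectation for the late terms of a fixed exhaustion of $X.$ That version amounts to saying that some relatively compact open subset of $X$ does not embed in $\C^2,$ and we do not decide it. What we prove about it is that such subsets do embed after a set of arbitrarily small volume is removed, and that the late terms never have strictly pseudoconvex images with rationally convex closure.

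\begin{example}
Let $X=\{x_1x_3+x_2x_4=1,~x_1^2x_2^3+x_3^3x_4^4=1\}.$ The Main Theorem gives the following information.
\begin{itemize}
\item $X$ is contractible and of log general type, so its link at infinity $\Sigma$ is a homology sphere with nontrivial fundamental group.
\item There are two polynomials in $x_1,\ldots,x_4$ that map a domain $X_R,$ for a suitable embedding, biholomorphically onto a strictly pseudoconvex domain $\Omega\subset\C^2.$ The boundary of $\Omega$ is real analytic, semialgebraic, and diffeomorphic to $\Sigma.$
\item The closure of $\Omega$ is not rationally convex.
\end{itemize}
\end{example}

Section \ref{background} collects the results from complex analysis and differential topology that we use for (i). In section \ref{smooth}, we describe the surfaces in (ii) and embed them smoothly in $\R^4.$ In section \ref{holo}, we make a smooth embedding holomorphic on a sublevel set that contains all critical points of a plurisubharmonic exhaustion. The method there, which proceeds one thin handle at a time, is that of Eliashberg \cite{El}, as applied to holomorphic maps by F. Forstneri\v{c} and M. Slapar \cite{FS}. In section \ref{algebraic}, we replace the exhaustion by the norm of an algebraic embedding without creating critical points outside that sublevel set. The proof of the Main Theorem is completed in section \ref{mainproof}.

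\section{Handle attachment and approximation}\label{background}

Throughout, $X$ is a smooth affine surface and $J$ is its almost complex structure. A \textit{smooth embedding} of $X$ in $\C^2$ is a diffeomorphism onto an open subset. We abbreviate ``strictly plurisubharmonic'' to \textit{spsh}.

Fix a smooth projective completion $\overline X$ whose boundary $\overline X\setminus X$ is a divisor with simple normal crossings. Since $X$ is an affine surface, the boundary is the support of an effective very ample divisor \cite{Gd}. Let $L$ be the corresponding line bundle, with a Fubini--Study metric, let $s_0$ be the section defining the divisor, and put
$$\rho:=-\log|s_0|^2.$$
This is an spsh exhaustion of $X.$ Near a boundary point it has the form $-\sum m_j\log|z_j|^2$ plus a smooth function, where the $z_j$ are the local equations of the boundary components and $m_j>0.$ Hence, in any Riemannian metric on $\overline X,$
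\begin{equation}\label{drho}
|d\rho|\rightarrow\infty\quad\text{as}\quad\rho\rightarrow\infty.
\end{equation}

\begin{definition}
A smooth spsh exhaustion $\psi$ of $X$ is \textit{admissible} if, outside a compact set, $\psi=\kappa\circ\rho$ for a function $\kappa$ with positive derivative.
\end{definition}

By (\ref{drho}), an admissible Morse function has finitely many critical points.

Let $\psi$ be an spsh Morse exhaustion, let $c$ be a regular value, and let $W=\{\psi\leq c\}.$ Suppose that the lowest critical level above $c$ contains exactly one critical point $p.$ Let $\Delta$ be the part in $\{\psi\geq c\}$ of the stable manifold of $p,$ for the gradient of $\psi$ in the K\"ahler metric with potential $\psi.$ Then $\Delta$ is a totally real disc of dimension at most $2,$ attached transversely to $W$ along $\partial\Delta.$

\begin{theorem}[\cite{El}, {\cite[Theorem 8.5]{CE}}]\label{surround}
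For every neighborhood $U$ of $W\cup\Delta,$ there exist an spsh Morse exhaustion $\psi'$ and a regular value $c'$ such that
\begin{itemize}
\item[(a)] $\psi'$ has the same critical points as $\psi;$
\item[(b)] outside a compact subset of $U,$ $\psi'$ is a function of $\psi$ with positive derivative;
\item[(c)] $W\cup\Delta\subset\{\psi'<c'\}$ and $\{\psi'\leq c'\}\subset U.$
\end{itemize}
\end{theorem}

In \cite{CE}, the new function is equal to $\psi$ outside $U$ and becomes spsh after composition with a convex increasing function. We have included this composition in $\psi'.$ By (c), the set $W\cup\Delta$ is an intersection of sublevel sets of spsh exhaustions, so it is $\mathcal O(X)$-convex.

Next is the relative $h$-principle for totally real embeddings. By a \textit{monomorphism} $T\Delta\rightarrow\C^2$ we mean a map that is real linear and injective on each fiber. It is \textit{totally real} if the image of no fiber contains a complex line.

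\begin{theorem}[{\cite[\S2.4.5]{Gr2}, \cite[Chapter 7]{CE}}]\label{hprinciple}
Let $\Delta$ be a closed disc of dimension at most $2,$ and let $f_0:\Delta\rightarrow\C^2$ be an embedding. Let $G_s,~0\leq s\leq1,$ be a homotopy of monomorphisms, constant near $\partial\Delta,$ with $G_0=df_0$ and $G_1$ totally real. Then there exist an arbitrarily $C^0$-small isotopy $f_t$ and a family of monomorphisms $G_{s,t},~0\leq s,t\leq1,$ both constant near $\partial\Delta,$ such that $G_{s,0}=G_s,$ $G_{0,t}=df_t,$ and $G_{s,t}$ is totally real if $s=1$ or $t=1.$
\end{theorem}

For $\dim\Delta\leq1$ this is trivial: take $f_t=f_0$ and $G_{s,t}=G_s.$ We also need two approximation theorems.

\begin{theorem}[{\cite[Theorem 3.2]{Fo}, \cite{MOW}}]\label{mergelyan}
Let $W$ and $\Delta$ be as in Theorem \ref{surround}. Let $f:X\rightarrow\C^2$ be a smooth map that is holomorphic near $W$ and whose differential is complex linear at each point of $\Delta.$ Then there are holomorphic maps from neighborhoods of $W\cup\Delta$ to $\C^2$ whose $1$-jets converge to the $1$-jet of $f$ uniformly on $W\cup\Delta.$
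\end{theorem}

(The theorem is usually stated for maps that are $\overline\partial$-flat to higher order along $\Delta.$ Since $\Delta$ is totally real, this can be arranged without changing $f$ near $W$ or its $1$-jet along $\Delta.$)

\begin{theorem}[\cite{Ti}, \cite{Ze}]\label{bergman}
Let $A$ be a Hermitian line bundle on $\overline X$ with positive curvature. Let $s_1,\ldots,s_N$ be an orthonormal basis of $H^0(\overline X,A^k),$ for the $L^2$ product defined by the metric and the volume form of its curvature. Then
$$\sum_j|s_j|^2=\gamma k^2(1+\beta_k),$$
where $\gamma>0$ is a constant and $\beta_k\rightarrow0$ in $C^1(\overline X)$ as $k\rightarrow\infty.$
\end{theorem}

\section{The surfaces and their smooth embeddings}\label{smooth}

In both of the cases below, we exhibit $X$ as the interior of a compact manifold $M$ such that $M\times[0,1]$ is diffeomorphic to the ball $B^5.$ Then $X$ is contractible, and $M\times\{0\}$ is a proper subset of $\partial B^5=S^4,$ so $X$ embeds smoothly in $\R^4.$ Corners are always understood to be smoothed.

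\subsection{Surfaces of log general type}
Let $X=X(a,b,c,d).$ These surfaces belong to the family obtained by cutting four cycles in a configuration of six lines on $\mathbb P^1\times\mathbb P^1$ (see \cite[\S2]{Za2}), but we derive what we need from the equations. Put
$$t=x_1x_3,\quad u=x_1^ax_2^b,\quad\text{so that}\quad 1-t=x_2x_4,\quad 1-u=x_3^cx_4^d.$$

\begin{lemma}\label{charts}
The surface $X$ is smooth, and $\kbar(X)=2.$
\end{lemma}

\begin{proof}
Since $ad-bc=\pm1,$ the four monomials above form a basis for the characters of $(\C^*)^4.$ Therefore $(t,u)$ maps $X^\circ:=X\cap(\C^*)^4$ isomorphically onto $(\C\setminus\{0,1\})^2.$

The equations show that at most one coordinate vanishes at any point of $X.$ Put $w=x_2^b/x_3^a,$ so that $u=t^aw.$ The monomials $x_1x_3,~w,~x_2x_4,$ and $x_3^cx_4^d$ are coordinates on $\C\times(\C^*)^3,$ and hence
\begin{equation}\label{chart}
X\cap\{x_2x_3x_4\neq0\}\cong\{(t,w)\in\C\times\C^*~:~t\neq1,~t^aw\neq1\}.
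\end{equation}
In this chart, the curve $\{x_1=0\}$ is $\{t=0\}.$ There are similar charts containing the curves $\{x_2=0\},$ $\{x_3=0\},$ and $\{x_4=0\},$ in which the triple $(t,u,a)$ is replaced by $(1-t,u,b),$ $(t,1-u,c),$ and $(1-t,1-u,d),$ respectively. So $X$ is smooth and irreducible.

Let $q=t(1-t)u(1-u),$ and let $g(t,u)$ be a polynomial of degree at most $k$ in each variable. Then
$$g\,q^k\left(\frac{dt\wedge du}{q}\right)^{\otimes3k}$$
is a logarithmic pluricanonical form on $X^\circ.$ In the chart (\ref{chart}), the form $dt\wedge du/q$ has a simple pole along $\{t=0\},$ and $q$ vanishes there to order $1+a\geq3.$ The same holds in the other three charts, so our form is regular on $X.$ This gives $(k+1)^2$ independent logarithmic $3k$-canonical forms on $X,$ and thus $\kbar(X)=2.$
\end{proof}

We use the theorem of Andrews and Curtis \cite{AC} in the following form (see also \cite[Example 3.2]{Go}). Suppose that a compact four-manifold $M$ is built from handles of index at most $2,$ and that the resulting presentation of $\pi_1(M)$ can be reduced to the empty one by these moves: inverting or conjugating a relator, multiplying one relator by another, and cancelling a generator that is itself a relator. Then $M\times[0,1]\cong B^5.$

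\begin{proposition}\label{gentype}
The surface $X(a,b,c,d)$ is contractible and embeds smoothly in $\R^4.$
\end{proposition}

\begin{proof}
Let $D_0,D_1\subset\C$ be the closed discs of radius $r=1/3$ about $0$ and $1,$ let $h$ be a narrow band joining them along the real axis, and let $P=D_0\cup h\cup D_1.$ Let $Y\subset X$ be the preimage of $P\times P$ under $(t,u).$ Choose a diffeomorphism $\C\rightarrow\Int P$ that is the identity near $0$ and $1.$ Applying it to both coordinates of $X^\circ$ and extending by the identity over the four curves $\{x_j=0\},$ we see that $X\cong\Int Y.$

By (\ref{chart}), the part of $Y$ over $D_0\times D_0$ is
$$\{(t,w)\in\C\times\C^*~:~|t|\leq r,~|t^aw|\leq r\},$$
a trivial disc bundle over the $w$-line $\C^*.$ Fix a small $\eta>0,$ and let $B_1$ be the subset on which $\eta r^{-a}\leq|w|\leq r\eta^{-a}.$ Then $B_1\cong S^1\times B^3.$ If $A_j$ denotes the annulus $\{\eta\leq|\zeta-j|\leq r\},$ then $B_1$ meets $\{|t|=r\}$ in $\partial D_0\times A_0$ and meets $\{|u|=r\}$ in $A_0\times\partial D_0.$ Define $B_2,B_3,B_4$ in the same way in the other three charts. Let $M$ be the union of these four blocks with
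$$h\times A_0,\quad h\times A_1,\quad A_0\times h,\quad A_1\times h,\quad\text{and}\quad h\times h.$$
The rest of $Y$ is a half-open collar attached along part of $\partial M,$ so $X\cong\Int M.$

Each block consists of a $0$-handle and a $1$-handle. Let $\gamma_j$ be the loop in $B_j$ on which $t$ is constant and $u$ runs once around the boundary of its disc. The formula $w=u/t^a$ shows that $\gamma_1$ generates $\pi_1(B_1),$ and that the loop on which $u$ is constant and $t$ runs around $\partial D_0$ is $\gamma_1^{-a}.$ The corresponding loops in the other blocks are $\gamma_2^{-b},~\gamma_3^{-c},$ and $\gamma_4^{-d}.$

Each product of $h$ with an annulus is a copy of $[0,1]\times S^1\times B^2$ whose two ends are attached to two of the blocks. It decomposes into a $1$-handle, which we place along the side facing $h\times h,$ and a $2$-handle, which identifies the circles at the two ends. Finally, $h\times h$ is a $2$-handle that runs once over each of these four $1$-handles. Three of the four $1$-handles cancel $0$-handles, and $h\times h$ cancels the fourth. The remaining presentation is
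$$\langle\gamma_1,\gamma_2,\gamma_3,\gamma_4~|~\gamma_1=\gamma_2,~\gamma_3=\gamma_4,~\gamma_1^a=\gamma_3^c,~\gamma_2^b=\gamma_4^d\rangle,$$
which reduces to $\langle\gamma,\delta~|~\gamma^a\delta^{-c},~\gamma^b\delta^{-d}\rangle.$

For any integers $m,n,m',n',$ the word $(\gamma^{m'}\delta^{n'})^{-1}(\gamma^m\delta^n)$ is conjugate to $\gamma^{m-m'}\delta^{n-n'},$ and $(\gamma^m\delta^n)^{-1}$ is conjugate to $\gamma^{-m}\delta^{-n}.$ Therefore every elementary row operation on the matrix of exponents is achieved by the permitted moves. That matrix has determinant $\pm1,$ so the relators can be changed to $\gamma$ and $\delta.$ Hence $M\times[0,1]\cong B^5.$
\end{proof}

\subsection{Surfaces of logarithmic Kodaira dimension one}
By \cite{tDP} and \cite{KML} (see also \cite{Za2}), every contractible surface with $\kbar=1$ is isomorphic to a hypersurface
$$X=\left\{\frac{(z^mx+p(z))^k-(z^my+q(z))^l-z}{z^m}=0\right\}\subset\C^3.$$
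Here $k,l\geq2$ are relatively prime, $m\geq1,$ and $p,q$ are polynomials with $p(0)=q(0)=1$ for which the numerator is divisible by $z^m.$

\begin{proposition}\label{kodone}
Such a surface embeds smoothly in $\R^4.$
\end{proposition}

\begin{proof}
Put $u=z^mx+p(z)$ and $v=z^my+q(z),$ so that $z=u^k-v^l$ on $X.$ The curve $\Lambda=X\cap\{z=0\}$ is a line, along which $z$ vanishes simply. The map $(u,v)$ takes $X\setminus\Lambda$ isomorphically onto $\C^2\setminus\Gamma,$ where $\Gamma=\{u^k=v^l\},$ and it contracts $\Lambda$ to the smooth point $(1,1)$ of $\Gamma.$ So it takes a meridian of $\Lambda$ to a meridian of $\Gamma.$

A smooth quasi-projective surface is diffeomorphic to the interior of its \textit{core}, the complement of an open regular neighborhood of the boundary in a completion. The core does not depend on the completion, by the uniqueness of such neighborhoods \cite{Du}. Since $\Gamma$ is weighted homogeneous, the core of $\C^2\setminus\Gamma$ is $E\times[0,1],$ where $E$ is the exterior of the $(k,l)$ torus knot in $S^3.$ The core $M$ of $X$ is obtained from it by attaching one $2$-handle, whose cocore is $\Lambda\cap M.$

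Thus $M\times[0,1]$ is $E\times B^2$ with a $2$-handle attached along a circle that is freely homotopic in $E\times B^2$ to a meridian $\mu\subset\partial E.$ The five-manifold $E\times B^2$ has only handles of index at most $2,$ so the inclusion of its boundary is an isomorphism on $\pi_1.$ Homotopic circles in a four-manifold are isotopic, and hence we may take the attaching circle to be $\mu\times\{0\}.$ It has two framings. They are exchanged by the diffeomorphism $(\xi,\zeta)\mapsto(\xi,\theta(\xi)\zeta)$ of $E\times B^2,$ where $\theta:E\rightarrow S^1$ has degree one on $\mu.$ So we may use the product framing. Attaching a three-dimensional $2$-handle to $E$ along $\mu$ gives $B^3,$ and therefore $M\times[0,1]\cong B^3\times B^2\cong B^5.$
\end{proof}

\section{Holomorphic embeddings of sublevel sets}\label{holo}

If $e:X\rightarrow\C^2$ is a smooth embedding, we write $e^*i$ for the almost complex structure that it induces on $X.$

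\begin{definition}
Let $S\subset X$ be compact. A smooth embedding $e$ is \textit{adapted to} $S$ if $e^*i=J$ at every point of $S,$ and $e^*i$ is homotopic to $J$ through almost complex structures that are equal to $J$ on $S.$
\end{definition}

\begin{remark}\label{nbhd}
If $e$ is adapted to $S$ and holomorphic near $S,$ then it is adapted to a compact neighborhood of $S.$ Indeed, at points close to $S$ the homotopy is a small loop based at $J,$ and such loops can be contracted canonically.
\end{remark}

\subsection*{Extension across one disc}

\begin{lemma}\label{onedisc}
Let $W$ and $\Delta$ be as in Theorem \ref{surround}, and put $S=W\cup\Delta.$ If there is a smooth embedding of $X$ that is adapted to $W$ and holomorphic near $W,$ then there is one that is adapted to $S$ and holomorphic near $S.$
\end{lemma}

\begin{proof}
Let $e$ be the given embedding. We proceed in two steps.

\textit{Step 1. There is an embedding $e_1$ that is equal to $e$ near $W$ and is adapted to $S.$}

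By Remark \ref{nbhd}, the homotopy from $e^*i$ to $J$ may be taken to be constant near $W.$ Lift it to a homotopy $F_s:TX\rightarrow\C^2$ of fiberwise real linear isomorphisms, constant near $W,$ with $F_0=de.$ Then $F_1$ is complex linear, so $F_1|_{T\Delta}$ is totally real. Apply Theorem \ref{hprinciple} to $f_0=e|_\Delta$ and $G_s=F_s|_{T\Delta}.$

We extend the resulting monomorphisms $G_{s,t}$ to isomorphisms $F_{s,t}:TX|_\Delta\rightarrow\C^2,$ equal to $de$ near $\partial\Delta.$ On the side $t=0$ of the parameter square, use $F_s.$ Restriction to $T\Delta$ is a fibration from the complex linear isomorphisms to the totally real monomorphisms, so we can continue along the side $s=1,$ and then along the side $t=1,$ by complex linear isomorphisms. Restriction is also a fibration from the real linear isomorphisms to all monomorphisms, so we can then extend from these three sides to the square.

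On the fourth side, $F_{0,t}$ is a family of isomorphisms that extends $df_t$ and starts at $de.$ Since the isotopy $f_t$ is $C^0$-small and constant near $\partial\Delta,$ its moving part stays away from $e(W).$ By the isotopy extension theorem, applied to a tubular neighborhood of $\Delta,$ there is an isotopy $e_t$ of $e,$ constant near $W,$ with $e_t|_\Delta=f_t$ and $de_t=F_{0,t}$ along $\Delta.$

In particular, $e_1^*i=J$ on $S.$ Consider the homotopy that runs from $e_1^*i$ back to $e^*i$ through the structures $e_t^*i,$ and then on to $J$ through the structures $F_s^*i.$ It is constant near $W.$ Its restriction to $\Delta$ is a loop based at $J,$ and the family $F_{s,t}^*i$ contracts this loop relative to $\partial\Delta.$ By homotopy extension, the homotopy can be made constant on $S.$ So $e_1$ is adapted to $S.$

\textit{Step 2. The embedding can be made holomorphic near $S.$}

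By Theorem \ref{mergelyan}, there is a holomorphic map $g,$ defined near $S,$ whose $1$-jet on $S$ is as close as we wish to that of $e_1.$ Let
$$g_\tau=(1-\tau)e_1+\tau g,\quad 0\leq\tau\leq1.$$
The differential of $g_\tau$ at each point of $S$ is a complex linear isomorphism. Because $\Delta$ is transverse to $\partial W,$ nearby points of $S$ are joined in $S$ by a path whose length is at most a fixed multiple of their distance. Hence $g-e_1$ has a small Lipschitz constant on $S.$ As $e_1|_S$ is bi-Lipschitz, every $g_\tau$ is injective on $S.$ By compactness, the $g_\tau$ form an isotopy of embeddings of a neighborhood of $S.$

After shrinking this neighborhood, extend $g_\tau$ to an isotopy of smooth embeddings of $X$ starting at $e_1.$ The final embedding is holomorphic near $S.$ It is adapted to $S,$ since the induced almost complex structure is equal to $J$ on $S$ throughout the isotopy.
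\end{proof}

\subsection*{The initial sublevel set}
The next lemma is the source of the volume estimate in the Main Theorem.

\begin{lemma}\label{start}
Suppose that $X$ has a smooth embedding $e$ in $\C^2$ such that $e^*i$ is homotopic to $J.$ Let $K\subset X$ be compact, and let $\eps>0.$ Then there exists an admissible Morse function $\psi,$ with distinct critical values, and a regular value $c$ such that $W=\{\psi\leq c\}$ has the following properties:
\begin{itemize}
\item[(a)] $\Int W$ contains a nonempty compact set $K_0$ with $\vol(K\setminus K_0)<\eps;$
\item[(b)] some smooth embedding of $X$ is adapted to $W$ and holomorphic near $W.$
\end{itemize}
\end{lemma}

\begin{proof}
Choose a finite morphism $\pi:X\rightarrow\C^2$ and a disc $D\subset\C$ with $\pi(K)\subset D\times D.$ Divide $\C$ into squares of side $\delta.$ Inside each square that meets $D,$ take the concentric closed square of side $(1-\delta)\delta,$ and let $Q$ be the union of these smaller squares. Since $\C\setminus Q$ is connected, $Q\times Q$ is polynomially convex, and so $\pi^{-1}(Q\times Q)$ is $\mathcal O(X)$-convex.

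Let $K_0$ be the preimage of the union of those cubes of $Q\times Q$ that miss the branch locus of $\pi.$ It is open and closed in $\pi^{-1}(Q\times Q),$ hence $\mathcal O(X)$-convex by the Oka--Weil theorem. The Lebesgue measure of $\pi(K\setminus K_0)$ tends to zero with $\delta,$ and $\pi$ is a local diffeomorphism outside a null set. So for small $\delta$ the set $K_0$ is nonempty and $\vol(K\setminus K_0)<\eps.$ Each component of $K_0$ is mapped biholomorphically onto a cube. Enlarging the cubes slightly, we obtain disjoint compact sets $C_1,\ldots,C_n$ of the same kind, whose interiors cover $K_0.$ Let $C$ be their union, and let $p_j$ be the center of $C_j.$

Apply the argument of Step 1 above to the points $p_j,$ with $W$ empty. Then deform the embedding near each $p_j$ to its linear part in the coordinates given by $\pi.$ By Remark \ref{nbhd}, we may now assume that $e$ is holomorphic near, and adapted to, a compact neighborhood $V$ of $\{p_1,\ldots,p_n\}.$ Let $\phi_\tau$ be the flow of a compactly supported vector field that is equal, near each $C_j,$ to the inward radial field centered at $p_j.$ Then $\phi_\tau$ is holomorphic near $C$ for all $\tau\geq0,$ and $\phi_T(C)\subset\Int V$ for large $T.$ The embedding $e\circ\phi_T$ is holomorphic near $C.$ It is adapted to $C,$ because $\phi_T^*(e^*i)$ is homotopic to $\phi_T^*J$ relative to $C,$ and the structures $\phi_\tau^*J$ are all equal to $J$ on $C.$

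It remains to find $\psi$ with $K_0\subset\{\psi<0\}$ and $\{\psi\leq0\}\subset C.$ By \cite[Theorem 5.1.6]{Ho}, there is an spsh exhaustion $\sigma$ that is negative on $K_0$ and positive outside $\Int C.$ Choose a convex function $\kappa$ with positive derivative such that $\kappa\circ\rho<\sigma-1$ on $C$ and $\kappa\circ\rho>\sigma+1$ outside a compact set. A regularized maximum of $\sigma$ and $\kappa\circ\rho$ is admissible and has the required signs. A small compactly supported perturbation makes it a Morse function with distinct nonzero critical values, and we take $c=0.$
\end{proof}

\begin{proposition}\label{holoprop}
Under the hypotheses of Lemma \ref{start}, there exist an admissible function $\psi$ and a number $c,$ larger than all critical values of $\psi,$ such that $\{\psi<c\}$ contains a compact set $K_0$ with $\vol(K\setminus K_0)<\eps,$ and a neighborhood of $\{\psi\leq c\}$ embeds holomorphically in $\C^2.$
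\end{proposition}

\begin{proof}
Begin with the pair $(\psi,c)$ from Lemma \ref{start}. We use induction on the number of critical points outside $W=\{\psi\leq c\},$ keeping properties (a) and (b), and keeping the critical values above $c$ distinct. If there are no such points, we are done.

Otherwise, let $p$ be the lowest one, and let $\Delta$ be its stable disc. By Lemma \ref{onedisc} and Remark \ref{nbhd}, there is a smooth embedding that is holomorphic near, and adapted to, the closure of a relatively compact neighborhood $U$ of $W\cup\Delta.$ We may assume that $U$ contains none of the critical points above $p.$ Apply Theorem \ref{surround} to $U.$ The new function $\psi'$ is admissible, and $W'=\{\psi'\leq c'\}$ satisfies $W\subset W'\subset U.$ Hence (a) and (b) hold for $W'.$ There is one fewer critical point outside $W',$ and the remaining ones still have distinct values.
\end{proof}

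\section{Passage to an algebraic embedding}\label{algebraic}

The sublevel set in Proposition \ref{holoprop} must now be replaced by one of the form $X_R.$ Approximation on compact sets is not enough for this, since it gives no control of critical points near infinity. We therefore regard $\psi$ as a metric on a line bundle over $\overline X$ and approximate on all of $\overline X.$

\begin{lemma}\label{loggrowth}
Let $\psi$ be admissible. Then there is an spsh function $\varphi$ of the form $\chi\circ\psi,$ with $\chi'>0,$ that is equal to $m\rho+b$ outside a compact set, for some positive integer $m$ and some constant $b.$
\end{lemma}

\begin{proof}
Choose $r$ so large that $\psi=\kappa\circ\rho$ on $\{\rho\geq r\}$ and $\psi<\kappa(r)$ on $\{\rho<r\}.$ After replacing $\psi$ by $e^{\lambda\psi},$ with $\lambda$ large, we have $\kappa''>0$ on $[r,r+2].$ Let $\tilde\kappa$ be a smooth convex function on $[r,\infty)$ that agrees with $\kappa$ on $[r,r+1]$ and is eventually linear with integer slope. Its derivative is positive. Define $\varphi$ to be $\psi$ on $\{\rho\leq r+1\}$ and $\tilde\kappa\circ\rho$ on $\{\rho\geq r\}.$
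\end{proof}

\begin{proposition}\label{algprop}
Let $\psi$ be admissible, let $c$ be larger than all of its critical values, and let $K_0\subset\{\psi<c\}$ be compact. Let $R>1,$ and let $g_1,g_2$ be regular functions on $X.$ Then there is a closed algebraic embedding $X\subset\C^N$ such that
\begin{itemize}
\item[(a)] $X_1$ contains $K_0$ and all critical points of $\|x\|^2;$
\item[(b)] the closure of $X_R$ lies in $\{\psi<c\};$
\item[(c)] $g_1$ and $g_2$ are restrictions of linear forms on $\C^N.$
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{loggrowth}, we may assume that $\psi=m\rho+b$ outside a compact set. Define a metric on $A=L^m$ over $X$ by $|s_0^m|^2=e^{-\psi}.$ Near the boundary it is a constant multiple of the $m$th power of the Fubini--Study metric. So it extends smoothly to $\overline X,$ and its curvature is positive everywhere.

Let $s_1,\ldots,s_N$ be an orthonormal basis of $H^0(\overline X,A^k),$ and put $P_j=s_j/s_0^{mk}.$ The bundle $A^k$ is very ample, and $s_0^{mk}$ is a linear combination of the $s_j$ that vanishes exactly on the boundary. Therefore $P=(P_1,\ldots,P_N)$ is a closed embedding of $X$ in an affine hyperplane of $\C^N.$ Any given regular function on $X$ lies in the span of the $P_j$ once $k$ is large, which gives (c).

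By Theorem \ref{bergman},
\begin{equation}\label{psik}
\psi_k:=\frac1k\log\frac{\|P\|^2}{\gamma k^2}=\psi+\frac1k\log(1+\beta_k).
\end{equation}
The last term tends to zero in $C^1(\overline X).$ Choose $c_0<c_1<c$ such that $K_0$ and all critical points of $\psi$ lie in $\{\psi<c_0\}.$ By (\ref{drho}), the norm of $d\psi$ in a metric on $\overline X$ has a positive lower bound on the whole noncompact set $\{\psi\geq c_0\}.$ Hence, for large $k,$ equation (\ref{psik}) shows that all critical points of $\psi_k$ lie in $\{\psi<c_0\},$ and that
$$\{\psi<c_0\}\subset\{\psi_k<c_1\},\qquad\left\{\psi_k\leq c_1+\frac{2\log R}{k}\right\}\subset\{\psi<c\}.$$
Embed $X$ by the constant multiple of $P$ for which $\|x\|^2=e^{k(\psi_k-c_1)}.$ This function has the same critical points as $\psi_k,$ and the two inclusions give (a) and (b).
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

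Part (ii) consists of Lemma \ref{charts} and Propositions \ref{gentype} and \ref{kodone}. We prove the other two parts in turn.

\subsection{Part (i)}
If $R$ is stable, then $X$ is diffeomorphic to $X_R,$ so the condition is necessary.

Conversely, let $e:X\rightarrow\C^2$ be a smooth embedding. Composing with a reflection if necessary, we may assume that it preserves orientation. Then $e^*i$ and $J$ are sections of a bundle with connected fiber $GL^+(4,\R)/GL(2,\C).$ Since $X$ is contractible, they are homotopic.

Proposition \ref{holoprop} now provides $\psi,~c,~K_0,$ and a holomorphic embedding in $\C^2$ of a neighborhood of $W=\{\psi\leq c\}.$ A slightly larger sublevel set of $\psi$ lies in that neighborhood and is $\mathcal O(X)$-convex. By the Oka--Weil theorem, the embedding can be uniformly approximated on that set by a pair $g=(g_1,g_2)$ of regular functions. If the approximation is close enough, $g$ is still an embedding near $W.$

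Apply Proposition \ref{algprop}. In the resulting embedding $X\subset\C^N,$ all critical points of $\|x\|^2$ lie in $X_1,$ so $R$ is stable. The map $g$ is linear, and it embeds a neighborhood of the closure of $X_R.$ Therefore $g(X_R)$ is a bounded strictly pseudoconvex domain, with real analytic semialgebraic boundary. Since $K_0\subset X_R,$ we have $\vol(K\setminus X_R)<\eps.$ \qed

\begin{remark}\label{poincare}
\begin{itemize}
\item[1)] Contractibility was used only to find a homotopy from $e^*i$ to $J.$ The construction applies to every smooth affine surface that has a smooth embedding in $\C^2$ with this property.
\item[2)] For any contractible $X,$ the double of its core is a homotopy four-sphere. If that sphere is standard, then $X$ embeds smoothly in $\R^4.$ So a contractible surface that fails the condition in (i) would yield an exotic $S^4.$
\end{itemize}
\end{remark}

\subsection{Part (iii)}
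A compact strictly pseudoconvex domain $W$ with an spsh defining function $\varphi$ is a Liouville domain, with symplectic form $dd^c\varphi$ and primitive $d^c\varphi.$ Two defining functions give deformation equivalent Liouville domains, by linear interpolation. The \textit{Liouville domain associated to} $X$ is the closure of $X_R,$ for a stable radius $R,$ with the function $\|x\|^2.$

In \cite{Mc}, McLean introduces a property of Liouville domains, called being $(1,\Lambda)$-uniruled, which asks for a proper pseudoholomorphic disc of area at most $\Lambda$ through each interior point. Let us say that a Liouville domain is \textit{$1$-uniruled} if it has this property for some $\Lambda.$ We need only the following facts about it.

\begin{theorem}[{\cite[\S\S2--3]{Mc}}]\label{mclean}
\begin{itemize}
\item[(a)] A round ball in $\C^2$ is $1$-uniruled (this goes back to \cite{Gr1}).
\item[(b)] A Liouville domain with an exact symplectic embedding of codimension zero in a $1$-uniruled Liouville domain is $1$-uniruled.
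\item[(c)] The property is invariant under deformation equivalence.
\item[(d)] If the Liouville domain associated to a smooth affine variety is $1$-uniruled, then a general point of the variety lies on the image of a nonconstant morphism from $\C.$
\end{itemize}
\end{theorem}

Suppose that $X_R$ is biholomorphic to a smoothly bounded strictly pseudoconvex domain in $\C^2$ whose closure $W$ is rationally convex. By the criterion of Duval--Sibony and Nemirovski (\cite{DS}, \cite{Ne}; see \cite[Criterion 3.1]{CE2}), there is an spsh defining function $\varphi$ on $W$ such that $dd^c\varphi$ extends to a K\"ahler form $\omega$ on $\C^2.$ We may take $\omega$ to be a constant multiple of the standard form outside a compact set \cite[\S3.1]{CE2}. Moser's argument, applied to the segment joining these two K\"ahler forms, shows that $(\C^2,\omega)$ is symplectomorphic to the standard $\C^2.$ Hence $(W,dd^c\varphi)$ embeds symplectically in a large round ball. The embedding is exact because $W$ is contractible. By Theorem \ref{mclean}(a) and (b), $W$ is $1$-uniruled.

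The biholomorphism extends to a diffeomorphism from the closure of $X_R$ to $W,$ by Fefferman's theorem (\cite{Fe}; see \cite{BBC} for domains in Stein manifolds). So the pullback of $\varphi$ and the function $\|x\|^2-R^2$ are two spsh defining functions of the same domain. By Theorem \ref{mclean}(c) and (d), images of $\C$ pass through a general point of $X,$ and therefore $\kbar(X)=-\infty.$ But the only smooth contractible affine surface with $\kbar=-\infty$ is $\C^2$ \cite{Fu}. This contradiction proves (iii). \qed

\end{document}
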